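# A static proof that log-Sobolev and Beckner inequalities imply uniqueness of the Gibbs measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zitt proved that an unbounded spin system has a unique tempered Gibbs measure under either of two assumptions on its zero-boundary measures on $[-n,n]^d$: log-Sobolev constants at most a small multiple of $n/\log n$, or a uniform Beckner inequality of order close to $1$. His proof uses the infinite-volume Langevin dynamics. We prove both statements by one short, self-contained argument in a finite box, which applies the functional inequality to an explicit test function. The argument also gives more: log-Sobolev constants $o(n^2/\log^2 n)$ suffice, and so does a uniform Beckner inequality of any order $a$ with $(d-1)(1-a)<2$.

## 1. Setting and results

### The model

Write $|i|$ for the sup norm on $\mathbb Z^d$, and let $\Lambda_n=\{i:|i|\le n\}$. The interaction $J:\mathbb Z^d\to\mathbb R$ is symmetric, with $J(0)=0$ and $J(i)=0$ for $|i|>r$, where $r\ge1$ is an integer. Put $\sigma=\sum_i|J(i)|$. The potential $V\in C^1(\mathbb R)$ satisfies

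$$xV'(x)\ge \kappa x^2-b\qquad\text{for some }\kappa>\sigma,\ b\ge0. \tag{1}$$

The hypotheses of [Z] imply (1), since there $V=V_1+V_2$ with $\inf V_1''>\sigma$ and $V_2\in C^2$ compactly supported. We do not need the other conditions on $V$ imposed in [Z].

For finite $\Lambda$ and a boundary condition $z$, let $\mu_\Lambda^z$ be the probability measure on $\mathbb R^\Lambda$ with density proportional to

$$\exp\Big(-\sum_{i\in\Lambda}V(x_i)-\sum_{\{i,j\}\subset\Lambda}J(i-j)x_ix_j-W_\Lambda(x,z)\Big),\qquad W_\Lambda(x,z)=\sum_{i\in\Lambda,\,j\notin\Lambda}J(i-j)x_iz_j .$$

By (1) it is well defined and has Gaussian tails. Put $\mu_n=\mu_{\Lambda_n}^0$. A probability measure $\nu$ on $\mathbb R^{\mathbb Z^d}$ is a *Gibbs measure* if its conditional laws in finite sets are the $\mu_\Lambda^z$. It is *tempered* if $\sup_i\nu(|x_i|)<\infty$.

For $0\le a<1$, we say that $\mu$ satisfies $\mathrm I_a(C)$ if the generalized Beckner inequality of Latała and Oleszkiewicz [LO] holds:

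$$\mu(f^2)-\mu(f^p)^{2/p}\le C(2-p)^a\,\mu(|\nabla f|^2)\qquad(1<p<2).$$

By $\mathrm I_1(C)$ we mean the log-Sobolev inequality $\operatorname{Ent}_\mu(f^2)\le C\mu(|\nabla f|^2)$. We use these inequalities only for *test functions*: smooth, positive, bounded $f$ with bounded gradient. A Poincaré inequality with constant $C$ implies $\mathrm I_0(C)$.

### Previous results

Log-Sobolev inequalities that are uniform over all boundary conditions are equivalent to mixing conditions (Stroock–Zegarlinski [SZ], Yoshida [Y]). Royer [R] showed that one boundary condition is enough for uniqueness: it suffices that all the $\mu_n$ satisfy $\mathrm I_1(C)$ with the same $C$. The best result of this kind that I know is the main theorem of Zitt [Z, Theorem 2.1]. It gives uniqueness of the tempered Gibbs measure under either of the following assumptions.

- **(Z1)** $\mu_n$ satisfies $\mathrm I_1(Cn/\log n)$, with $C$ below a threshold depending on the model.
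- **(Z2)** $\mu_n$ satisfies $\mathrm I_a(C)$, with $a$ and $C$ independent of $n$ and $a>1-1/D$. Here $D\ge d$ is the degree of the polynomial entropy bound used in [Z], which depends on $d$ and on the growth of $V$.

That proof uses the construction of the infinite-volume Langevin dynamics, a finite-speed-of-propagation estimate, the invariance of tempered Gibbs measures, and Girsanov bounds on entropies. The case (Z2) also needs a separate proof of subexponential entropy decay.

### What is new

**Theorem.** Assume (1) and let $0\le a\le1$. Suppose that $\mu_n$ satisfies $\mathrm I_a(C_n)$, where

$$\liminf_{n\to\infty}\ \frac{C_n\,n^{(d-1)(1-a)}\,(\log n)^2}{n^2}=0. \tag{2}$$

Then there is exactly one tempered Gibbs measure.

In particular, each of the following implies uniqueness.

1. Log-Sobolev constants $C_n=o(n^2/\log^2n)$. This contains (Z1), with no restriction on $C$.
2. A uniform inequality $\mathrm I_a(C)$ with $(d-1)(1-a)<2$. This contains (Z2), where $(d-1)(1-a)<1$. For $d\le3$ it allows every $a>0$.
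3. For $d=2$, Poincaré constants $C_n=o(n/\log^2n)$.

I do not prove that these exponents are optimal. The scales $n^2$ and $n$ match, up to logarithms, the lower bounds of Bodineau and Martinelli [BM] for the low-temperature Ising model with plus boundary condition. The scale $n^2/\log^2n$ also appears in [MSW], which bounds the Ising spectral gap using the correlation estimate of [GH].

The proof cuts the box into shells and follows the relative entropy of two measures on the nested boxes. To each shell we attach a smoothed log-likelihood ratio. The gradients of these functions have almost disjoint supports, so the average of $m$ of them has energy of order $m^{-2}$. Applying the functional inequality to the exponential of this average shows that the entropy halves, up to a small error, every $m$ shells.

Following entropy increments through nested boxes goes back to Holley and Stroock [HS]. Using Gaussian noise to absorb a quadratic interaction is familiar from stochastic localization [E] and from [BB]. No result of these papers is needed.

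### Standard facts

Write $H(\alpha|\beta)=\alpha\big(\log\frac{d\alpha}{d\beta}\big)$ for relative entropy. We use four textbook properties.

- *Data processing:* applying the same Markov kernel to $\alpha$ and $\beta$ does not increase $H$.
- *Chain rule:* the relative entropy of two joint laws is that of their first marginals plus the $\alpha$-average of that of their conditional laws.
- *Entropy inequality:* $\alpha(F)\le H(\alpha|\beta)+\log\beta(e^F)$ for bounded $F$.
- *Pinsker's inequality:* $|\alpha(B)-\beta(B)|\le\sqrt{H(\alpha|\beta)/2}$ for every event $B$.

## 2. Three elementary lemmas

These lemmas are essentially known; see [BH], [CGG] and [CCSW, Lemma 12] respectively for related statements. We include full proofs.

**Lemma 1 (moments).** There is $K=K(d,V,J)$ such that $\lambda(x_i^2)\le K$ for all $i$, whenever $\lambda$ is a tempered Gibbs measure or one of the $\mu_n$, extended by zero.

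*Proof.* Let $\tau(x)=\max(-L,\min(x,L))$ and $q_i=\lambda(x_i\tau(x_i))$. The $q_i$ are nonnegative and bounded in $i$. By (1), $\tau(x)V'(x)\ge\kappa x\tau(x)-b$. Integrate by parts against $\tau(x_i)$ in the conditional law of $x_i$. Since $\tau'\le1$, this gives

$$\kappa q_i\le 1+b+\sum_j|J(i-j)|\,\lambda(|\tau(x_i)x_j|).$$

(For $\lambda=\mu_n$ and $i\notin\Lambda_n$ this is trivial.)

Fix a site $o$ and $\delta>0$ with $\sigma e^{\delta r}<\kappa$. Multiply by $w_i=e^{-\delta|i-o|}$ and sum over $i$. The rearrangement inequality $|\tau(u)v|+|\tau(v)u|\le u\tau(u)+v\tau(v)$ bounds the resulting double sum by

$$\frac12\sum_{i,j}|J(i-j)|\max(w_i,w_j)(q_i+q_j)\le\sigma e^{\delta r}\sum_iw_iq_i .$$

Hence $q_o\le\sum_iw_iq_i\le(1+b)(\kappa-\sigma e^{\delta r})^{-1}\sum_iw_i=:K$. Let $L\to\infty$. ∎

**Lemma 2 (bounded densities).** Let $\mu$ satisfy $\mathrm I_a(C)$ and let $M\ge1$. If $f$ is a test function with $\mu(f^2)=1$ and $f^2\le e^{4M}$, then

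$$H(f^2\mu|\mu)\le16\,C M^{1-a}\,\mu(|\nabla f|^2).$$

*Proof.* For $a=1$ this is immediate. Otherwise put $s=1/(4M)$ and $p=2-2s$. For $0<u\le e^{1/s}$,

$$s\,(u\log u-u+1)\le4\big((1-s)u+s-u^{1-s}\big).$$

Indeed, both sides and their first derivatives vanish at $u=1$, and the second derivatives satisfy $s/u\le4s(1-s)u^{-1-s}$ because $u^s\le e<4(1-s)$. Take $u=f^2$ and integrate. Since $\mu(f^p)\le1$,

$$sH(f^2\mu|\mu)\le4\big(1-\mu(f^p)\big)\le4\big(1-\mu(f^p)^{2/p}\big)\le4C(2s)^a\mu(|\nabla f|^2).$$

Divide by $s$. ∎

For a probability measure $\alpha$ on a Euclidean space, let $\alpha_t$ denote the density of its convolution with the Gaussian law $\mathcal N(0,tI)$.

**Lemma 3 (de Bruijn inequality).** For probability measures $\alpha,\beta$ on the same Euclidean space,

$$\int_1^2\!\!\int\Big|\nabla\log\frac{\alpha_t}{\beta_t}\Big|^2\alpha_t\,dv\,dt\le2H(\alpha|\beta).$$

*Proof.* Assume $H=H(\alpha|\beta)<\infty$. Let $\phi_t=\alpha_t\log(\alpha_t/\beta_t)-\alpha_t+\beta_t\ge0$. By data processing, $\int\phi_t\le H$. Since $\alpha_t$ and $\beta_t$ solve the heat equation,

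$$\Big|\nabla\log\frac{\alpha_t}{\beta_t}\Big|^2\alpha_t=(\Delta-2\partial_t)\phi_t .$$

Multiply by $\chi(v/L)$, where $\chi$ is smooth and compactly supported, $0\le\chi\le1$ and $\chi(0)=1$. Integrate over $v$ and over $t\in[1,2]$. After integration by parts, the right side is at most $2H+L^{-2}\|\Delta\chi\|_\infty H$. Let $L\to\infty$ and apply Fatou's lemma. ∎

## 3. The entropy halves every $m$ shells

Fix $n$ and an integer $N$ with $1\le N\le n/(2r)$, and write $\mu=\mu_n$. Split $\Lambda_n$ into a core $S_0=\Lambda_{n-Nr}\supset\Lambda_{n/2}$ and shells

$$S_k=\Lambda_{n-(N-k)r}\setminus\Lambda_{n-(N-k+1)r},\qquad1\le k\le N.$$

The sets $S_j$ and $S_k$ do not interact if $|j-k|\ge2$, and only $S_N$ interacts with the outside of $\Lambda_n$. Let $y_k$ be the vector of spins in $S_k$, and let $y_{<k}=(y_0,\dots,y_{k-1})$.

**Proposition.** Suppose that $\mu$ satisfies $\mathrm I_a(C)$. Let $\rho=h\mu$ be a probability measure, where $h$ depends only on $y_N$ and $\frac12\le h\le e^M$ for some $M\ge1$. Let $H_k$ be the relative entropy of the law of $(y_0,\dots,y_k)$ under $\rho$ with respect to its law under $\mu$. If $m\ge1$ is an integer and

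$$\varepsilon:=256(1+4\sigma^2)\,\frac{CM^{1-a}}{m^2}\le\frac12,$$

then

$$H_j\le\tfrac12H_{j+m}+\varepsilon\qquad(0\le j\le N-m).$$

*Proof.* **Step 1: smoothed log-likelihood ratios.** Let $1\le k\le N$. The matrix $A_k=(-J(i-j))_{i\in S_k,\,j\in S_{k-1}}$ has absolute row and column sums at most $\sigma$, so its operator norm is at most $\sigma$. Under $\mu$, given $y_{<k}$, the remaining spins have law proportional to $e^{\langle A_ky_{k-1},\,y_k\rangle}\omega_k$, where $\omega_k=\mu^0_{S_k\cup\dots\cup S_N}$.

Let $G$ be an independent standard Gaussian vector in $\mathbb R^{S_k}$. For $t\in[1,2]$ consider the noisy observation

$$O_{k,t}=(y_{<k},\ y_k+\sqrt t\,G).$$

Its likelihood ratio, meaning the density of its law under $\rho$ with respect to its law under $\mu$, is the conditional $\mu$-expectation of $h$ given $O_{k,t}$. Complete the square:

$$\langle\xi,y_k\rangle-\frac{|v-y_k|^2}{2t}=-\frac{|v+t\xi-y_k|^2}{2t}+\langle\xi,v\rangle+\frac{t|\xi|^2}{2}.$$

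With $\xi=A_ky_{k-1}$, Bayes' formula shows that the likelihood ratio at the point $(y_{<k},v)$ is

$$u_{k,t}(v+tA_ky_{k-1}),\qquad\text{where}\quad u_{k,t}(v)=\frac{\int h\,e^{-|v-y_k|^2/2t}\,d\omega_k}{\int e^{-|v-y_k|^2/2t}\,d\omega_k}\in[\tfrac12,e^M]. \tag{3}$$

So $y_{<k}$ enters only through a translation of $v$. Writing $\mathsf E$ for expectation over $G$, define

$$F_k(y_{k-1},y_k)=\int_1^2\mathsf E\log u_{k,t}\big(y_k+\sqrt t\,G+tA_ky_{k-1}\big)\,dt .$$

This is an average of Gaussian convolutions of uniformly bounded functions, so it is smooth with bounded gradient.

We may differentiate under the integrals, because $|\nabla\log u_{k,t}(v)|=O(1+|v|)$ uniformly in $t\in[1,2]$. Indeed, the logarithmic gradient of each integral in (3) is a weighted mean of $(y_k-v)/t$, and the Gaussian weight can only lower the mean of $|y_k-v|$.

**Step 2: three properties.** We claim that

$$-\log2\le F_k\le M\quad\text{and}\quad\mu(e^{F_k})\le1, \tag{4}$$

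$$\rho(F_k)\ge H_{k-1}, \tag{5}$$

and that every probability measure $\pi$ with bounded density with respect to $\mu$ satisfies

$$\sum_{k=1}^N\pi(|\nabla F_k|^2)\le8(1+4\sigma^2)\big(H(\pi|\mu)+1\big). \tag{6}$$

Property (4) follows from (3) and Jensen's inequality, since a likelihood ratio has mean $1$ under $\mu$.

For (5), the $\rho$-mean of the log-likelihood ratio is the relative entropy of the two laws of $O_{k,t}$. This is at least $H_{k-1}$, because $O_{k,t}$ contains $y_{<k}$.

For (6), fix $y_{<k}$ and let $\mu',\rho',\pi'$ be the conditional laws of $y_k$ under $\mu,\rho,\pi$. As a function of $v$, the likelihood ratio (3) is a constant multiple of $\rho'_t(v)/\mu'_t(v)$. By (3), the gradient of its logarithm in $y_{k-1}$ is $tA_k^{\mathsf T}$ times the gradient in $v$, and $\|tA_k\|\le2\sigma$. If $y_k$ has law $\pi'$, then $y_k+\sqrt t\,G$ has density $\pi'_t$. So Jensen's inequality gives

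$$\int|\nabla F_k|^2\,d\pi'\le(1+4\sigma^2)\int_1^2\!\!\int\Big|\nabla\log\frac{\rho'_t}{\mu'_t}\Big|^2\pi'_t\,dv\,dt .$$

Write $\log(\rho'_t/\mu'_t)=\log(\pi'_t/\mu'_t)-\log(\pi'_t/\rho'_t)$ and apply Lemma 3 to each term:

$$\int|\nabla F_k|^2\,d\pi'\le4(1+4\sigma^2)\big(H(\pi'|\mu')+H(\pi'|\rho')\big).$$

Average over $y_{<k}$ under $\pi$ and sum over $k$. By the chain rule, the left side of (6) is at most $4(1+4\sigma^2)\big(H(\pi|\mu)+H(\pi|\rho)\big)$. Finally,

$$H(\pi|\rho)=H(\pi|\mu)-\pi(\log h)\le H(\pi|\mu)+\log2,$$

which proves (6).

**Step 3: the test function.** Put

$$F=\frac1m\sum_{k=j+1}^{j+m}F_k,\qquad Z=\mu(e^{2F}),\qquad f=\frac{e^F}{\sqrt Z},\qquad\pi=f^2\mu .$$

By (4), $f^2\le4e^{2M}\le e^{4M}$. Each spin occurs in at most two of the $F_k$, so $|\nabla F|^2\le2m^{-2}\sum_k|\nabla F_k|^2$. Lemma 2 and (6) give

$$H(\pi|\mu)\le16CM^{1-a}\,\pi(|\nabla F|^2)\le\varepsilon\big(H(\pi|\mu)+1\big).$$

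Since $H(\pi|\mu)$ is finite and $\varepsilon\le\frac12$, it follows that $H(\pi|\mu)\le2\varepsilon$.

By (4) and convexity, $\mu(e^F)\le1$, that is, $\pi(e^{-F})\le1/Z$. Jensen's inequality gives $\pi(F)\ge\log Z$. Therefore

$$\log Z\le2\pi(F)-\log Z=H(\pi|\mu)\le2\varepsilon .$$

The function $F$ depends only on $y_0,\dots,y_{j+m}$, and $H_k$ is nondecreasing in $k$. So (5) and the entropy inequality give

$$2H_j\le\rho(2F)\le H_{j+m}+\log Z\le H_{j+m}+2\varepsilon. \qquad∎$$

## 4. Proof of the Theorem

**Existence.** By Lemma 1 the $\mu_n$ are tight on $\mathbb R^{\mathbb Z^d}$, and every limit point is tempered. Since $J$ has finite range, the kernels $z\mapsto\mu_\Lambda^z$ preserve bounded continuous local functions. Each kernel leaves $\mu_n$ invariant once $\Lambda\subset\Lambda_n$. So every limit point is a Gibbs measure.

**Uniqueness.** Let $\nu$ be a tempered Gibbs measure. For large $n$, use the shells of Section 3 with

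$$\ell=\lceil d\log_2n\rceil,\qquad m=\Big\lfloor\frac n{2r\ell}\Big\rfloor,\qquad N=\ell m .$$

*The entropy is at most of surface order.* Write $W=W_{\Lambda_n}$. The marginal of $\nu$ on $\Lambda_n$ is $g\mu_n$, where

$$g=\int g_z\,\nu(dz),\qquad g_z=\frac{e^{-W(\cdot,z)}}{\mu_n(e^{-W(\cdot,z)})}.$$

In particular $g$ depends only on $y_N$. By Jensen's inequality, $\log g_z\le-W(\cdot,z)+\mu_n(W(\cdot,z))$. The convexity of $u\log u$, the Gibbs property and Lemma 1 now give

$$\mu_n(g\log g)\le\int\mu_n(g_z\log g_z)\,\nu(dz)\le\int|W(x,x)|\,\nu(dx)+\iint|W(x,z)|\,\mu_n(dx)\,\nu(dz)\le2K\sigma|S_N| .$$

Since $u\log u\ge-1$, we get $\mu_n(g\log_+g)\le K'n^{d-1}$ for some $K'=K'(d,V,J)$.

*Truncation.* Fix $T\ge1$ and put

$$M=Tn^{d-1},\qquad\eta=\mu_n\big((g-e^M)_+\big),\qquad h=\tfrac12\big(1+\eta+\min(g,e^M)\big).$$

Then $\eta\le1$ and $\eta\le\mu_n(g\log_+g)/M\le K'/T$. The function $h$ depends only on $y_N$, and it satisfies $\mu_n(h)=1$ and $\frac12\le h\le e^M$. Define $H_k$ and $\varepsilon$ as in the Proposition, with $C=C_n$. We have

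$$g-1=2(h-1)+\big[(g-e^M)_+-\eta\big].$$

So Pinsker's inequality gives, for every event $B$ depending only on the spins in $\Lambda_{n/2}$,

$$|\nu(B)-\mu_n(B)|\le\sqrt{2H_0}+K'/T. \tag{7}$$

*Conclusion.* Let $n\to\infty$ along a subsequence on which the ratio in (2) tends to $0$. Since $m$ is of order $n/\log n$, we have $\varepsilon\to0$. Apply the Proposition $\ell$ times, starting from $H_N\le M$:

$$H_0\le2^{-\ell}M+2\varepsilon\le T/n+2\varepsilon\longrightarrow0 .$$

As $T$ is arbitrary, (7) shows that $\mu_n(B)\to\nu(B)$ along the subsequence, for every event $B$ depending on finitely many spins. The subsequence does not depend on $\nu$. Hence any two tempered Gibbs measures agree on all such events, and so they are equal. ∎
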